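\documentclass[10pt,a4paper]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\newcommand\dd{\mathrm{d}}
\newcommand\ee{\mathrm{e}}

\title{Mass ordering and the last compact star\\
       in $f(T)$ extended theory of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study static spherical perfect fluid stars in covariant
$f(T)=T+\frac{\alpha}{2}T^2$ gravity, without numerical integration
and without expanding in $\alpha$.
We prove that for every star and every smaller value of $\alpha$
there is a star of the same matter with greater mass and greater radius.
Positive $\alpha$ therefore lowers the maximal mass,
while with negative $\alpha$ every star of General Relativity (GR) is exceeded.
For $\alpha>0$ and causal matter with nondecreasing speed of sound,
we prove that stars exist precisely for central pressures
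below a single threshold $p_*$.
As the threshold is approached, the phase transition of the $f(T)$ fluid
seen in numerical models acquires a universal shape,
and its width shrinks as the square root of the distance to $p_*$.
At $p_*$ it becomes an exact discontinuity of the effective energy density,
and above $p_*$ it is replaced by a curvature singularity.
This happens for every positive $\alpha$, however small.
\end{abstract}


\section{Introduction}

General Relativity (GR) can be derived from an action
linear in the torsion scalar $T$ \cite{AP}.
Replacing $T$ with a nonlinear function $f(T)$ gives a different theory
whose field equations are still of second order;
see Ref.~\cite{review} for a review
and Ref.~\cite{KS} for the covariant formulation used here.
Its relativistic stars were first approached
by prescribing the form of the solution \cite{BMT}.
Iliji\'c and Sossich \cite{IS} instead prescribed a polytropic equation of state
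and solved the equations of $f(T)=T+\frac{\alpha}{2}T^2$ gravity numerically.
They found that positive $\alpha$ supports less matter than GR,
and negative $\alpha$ more.
For positive $\alpha$ they also found a steep ``phase transition''
in the effective fluid that represents the quadratic term.
It sharpened with growing central pressure
until their procedure stopped converging,
and they left open whether further, still more steplike solutions exist.
A similar transition was later seen in boson stars \cite{boson}
and in neutron stars with realistic equations of state \cite{LCZ},
where an upper limit on the central density was suggested.
The mass measured at infinity was computed in Ref.~\cite{dAF},
and its maximum was found to decrease with $\alpha$ in the examples considered.
White dwarfs were treated in Ref.~\cite{ORL},
and singular vacuum solutions in Ref.~\cite{DIS}.

In GR, existence and finite radius of stellar models
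are known for whole classes of equations of state \cite{RS,RR}.
In $f(T)$ gravity, as far as we know, the ordering of masses
and the nature of the transition have rested on numerical examples.
Our goal is to settle both by proof.
The starting point is a form of the equations of structure
in which $\alpha$ enters through a single monotone factor.
Two classical tools then become available,
the sliding method \cite{BN}
and the comparison principle for cooperative systems \cite{Kamke}.

In Sec.~\ref{sec:foft} we derive this form of the equations,
and in Sec.~\ref{sec:eos} we specify the matter.
Section~\ref{sec:int} collects the preliminary facts about the solutions.
The ordering of masses and radii is proved in Sec.~\ref{sec:mass},
the sharp threshold in Sec.~\ref{sec:end},
and the structure of the transition in Sec.~\ref{sec:profiles}.
Section~\ref{sec:conclusion} contains our conclusions.
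We set the speed of light and Newton's constant to unity.
The letters $c$, $C$, $L$ denote positive constants
that may change from line to line,
and $\asymp$ means that the ratio of the two sides lies between such constants.


\section{Static spherical symmetry in $f(T)$ \label{sec:foft}}

We take the metric
$\mathrm{diag}(\ee^{2\Phi},-\ee^{2\Lambda},-r^2,-r^2\sin^2\vartheta)$
with the tetrad and the inertial spin connection of Ref.~\cite{IS}.
A dot denotes the derivative with respect to the proper radial distance $\ell$.
Let
\begin{equation}
b=\dot r=\ee^{-\Lambda},\qquad u=\frac{1-b}{r},\qquad g=\dot\Phi,\qquad
\tau=-T=2u(2g-u),\qquad F=1-\alpha\tau .
\end{equation}
For a fluid with energy density $\rho$ and pressure $p$,
the field equations of Ref.~\cite{IS} read
\begin{equation}\label{eq:field}
\begin{aligned}
F G_t{}^t-\tfrac14\alpha\tau^2-2\alpha u\dot\tau&=8\pi\rho, &
G_t{}^t&=(1+3b)u/r+2\dot u,\\
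F G_r{}^r-\tfrac14\alpha\tau^2&=-8\pi p, &
G_r{}^r&=(1+b)u/r-2bg/r,\\
F G_\vartheta{}^\vartheta-\tfrac14\alpha\tau^2+\alpha(g-u)\dot\tau&=-8\pi p, &
G_\vartheta{}^\vartheta&=\dot u-\dot g-g^2-b(g-u)/r .
\end{aligned}
\end{equation}
We introduce
\begin{equation}
w=\frac{\tau-\frac32\alpha\tau^2}{16\pi},\qquad
\delta=16\pi\frac{\dd w}{\dd\tau}=1-3\alpha\tau,\qquad
\chi=\frac{16\pi w}{F\tau}=\frac{1-\frac32\alpha\tau}{1-\alpha\tau}.
\end{equation}
Here $16\pi w=f-2Tf_T$ is the combination that also governs
the Friedmann equation \cite{HJU},
and $r^4F\delta$ is the denominator
in the equation of structure of Ref.~\cite{dAF}.
We work on the branch $\delta>0$, which contains $\tau=0$.
On it $\alpha\tau$ is an increasing function of $\alpha w$.
Hence $\chi$ and $F/\chi$ are strictly decreasing functions of $\alpha w$,
and $\chi=1-8\pi\alpha w+O(w^2)$.
For $\tau\ge0$ and $\alpha\le0$ we have $1\le\chi<\frac32$.
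For $\tau\ge0$ and $\alpha>0$ we have
$\frac34\le\chi\le1$, $\frac23\le F\le1$, and
\begin{equation}
\delta^2=1-w/w_*,\qquad w_*=1/(96\pi\alpha).
\end{equation}

The second equation in (\ref{eq:field}),
and its differences with the other two, give
\begin{align}
F(g-u)&=4\pi r(w+p),\label{eq:con}\\
(Fu)^{\cdot}&=4\pi(\rho+p)-Fb(u+g)/r,\label{eq:P}\\
[F(g-u)]^{\cdot}&=F\left[b(g-u)/r-g^2-u^2\right].\label{eq:Q}
\end{align}
Differentiating $F^2\tau=2(Fu)^2+4(Fu)F(g-u)$ and Eq.~(\ref{eq:con}), we obtain
\begin{equation}\label{eq:mono}
\dot w=(\rho+p)g-\frac{F(u^2+g^2)}{4\pi r},\qquad \dot p=-(\rho+p)g .
\end{equation}
In particular, $w+p$ decreases outward.
The same calculation shows that for $b\neq0$
the equation for $\dot p$, with (\ref{eq:con}) and (\ref{eq:P}),
implies (\ref{eq:Q}).

Where $g>u>0$ we define
\begin{equation}
k=1-\frac ug,\qquad Y=1-k^2,\qquad m=\frac{2-2k+k^2}{Y},\qquad
j=k\,\frac{\rho+p}{w+p},\qquad K=\frac jY-m .
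\end{equation}
Then $\tau=2g^2Y$, and (\ref{eq:con}) gives $4\pi r(\rho+p)=jFg$ and
\begin{equation}\label{eq:alg}
rg=\frac{1-b}{1-k}=\frac{2kw}{\chi Y(w+p)},\qquad
r^2=\frac{F}{\chi}\,\frac{wk^2}{2\pi Y(w+p)^2}.
\end{equation}
Thus $(w,k,p)$ determines the geometry.
Equations (\ref{eq:P})--(\ref{eq:mono}) become
\begin{equation}\label{eq:sys}
r\dot w=\frac{2wK}{\chi},\qquad
r\dot p=-\frac{2w(m+K)}{\chi},\qquad
r\dot k=Y\left[k(1-K)-(2-k)\,rg\right],
\end{equation}
where we used $\dot k=k(1-k)\{\ln[(g-u)/u]\}^{\cdot}$ and $Y(1-K)=3-2k-j$.

We also need the equation for $K$ inside the fluid.
Write $\rho_p=\dd\rho/\dd p$ and $S=2-k^2+K(1+k^2)$.
Differentiating the two expressions for $j$ gives
\[
Y r\dot K=\frac Sk\,r\dot k+j\,rg\left[\frac{(1-k)(2-k)}{k}-\rho_p\right].
\]
With the identity $(1+k)S-j=k[5-(1-K)(1+k)^2]$, this is
\begin{equation}\label{eq:K}
r\dot K=\frac{2H}{\chi},\qquad H=H_0-H_1-H_2,
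\end{equation}
where
\begin{equation}
H_0=\frac{\chi(1-K)S}{2},\qquad
H_1=\frac{w(m+K)^2\rho_p}{\rho+p},\qquad
H_2=\frac{wB}{w+p},
\end{equation}
\begin{equation}\label{eq:B}
B=\frac{k(2-k)\left[5-(1-K)(1+k)^2\right]}{(1+k)Y}
 =\frac{8k}{(1+k)^2}+\frac{k^4}{(1+k)Y}+K\,\frac{k(2-k)}{1-k}.
\end{equation}


\section{Equation of state of the fluid \label{sec:eos}}

Throughout the paper we make the following assumption.

\textbf{(A)} The function $\rho(p)$ is continuous with $\rho(0)=0$.
For $p>0$ it is smooth, with $\rho_p>0$ and $p\le\rho$.
The logarithmic enthalpy $h=\int_0^p\dd p/(\rho+p)$ is finite,
and $\rho\ge c\,h^n$ for small $h$ and some $1\le n<3$.

In Secs.~\ref{sec:end} and~\ref{sec:profiles} we add a second one.

\textbf{(B)} The speed of sound is at most unity
and does not decrease with pressure,
i.e., $\rho_p\ge1$ and $\dd\rho_p/\dd p\le0$.

Under (B) we have $p\rho_p\le\rho$, so $p/\rho$ is nondecreasing
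and the adiabatic exponent $\Gamma=(\rho+p)/(p\rho_p)$ exceeds unity.
We put $\Gamma_0=\min(2,\inf\Gamma)\ge1$.
Both assumptions hold for the ideal degenerate Fermi gas
and for the polytropes
\begin{equation}\label{eq:poly}
\rho=\kappa p^{1/\Gamma}+\frac{p}{\Gamma-1},\qquad \tfrac43<\Gamma\le2,
\end{equation}
for which $n=1/(\Gamma-1)$.
For polytropes we use the length $\lambda=\kappa^{-\Gamma/(2\Gamma-2)}$
and the coupling $a=\alpha/\lambda^2$ of Ref.~\cite{IS},
where the case $\Gamma=2$ was studied.


\section{Outward integration \label{sec:int}}

The center is called regular if $p\to p_c>0$
and $u/r$, $g/r$ stay bounded as $r\to0$.
Put $x=r^2$, $U=Fu/r$, and $h=h_c+xh_1$.
By (\ref{eq:con}), $F^2\tau=2xU[U+8\pi(w+p)]$.
Near $x=0$ this determines $\tau$
as $x$ times a smooth function of $(x,U,h_1)$.
Equation (\ref{eq:P}) and $\dot h=-g$ take the form
\[
2x\frac{\dd U}{\dd x}+3U=4\pi\rho_c+xZ_1,\qquad
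2x\frac{\dd h_1}{\dd x}+2h_1+U=-4\pi p_c+xZ_2,
\]
with $Z_{1,2}$ smooth in $(x,U,h_1)$.
We apply Theorem 1 of Ref.~\cite{RS}.
It concerns systems $x\,\dd v/\dd x+\mathsf Av=xZ(x,v)+z(x)$
with smooth $Z$ and $z$, where the eigenvalues
of the constant matrix $\mathsf A$ have positive real parts.
Such a system has a unique solution bounded near $x=0$.
This solution is smooth at $x=0$,
and it depends smoothly on parameters if the eigenvalues are distinct.
Here they are $\frac32$ and $1$.

At the center $k=k_c=3p_c/(\rho_c+3p_c)\le\frac34$ and $K=1$,
and $w/x$ has a positive limit.
So $w$ is a local coordinate, and $wK\,\dd K/\dd w=H$.
Comparing powers of $w$ gives
\begin{equation}\label{eq:series}
K=1-\beta w-\left(\beta_2+\tfrac{24\pi}{7}\alpha\beta\right)w^2+O(w^3),\qquad
\beta=\frac25\lim_{w\to0}\frac{H_1+H_2}{w}>0,
\end{equation}
where $\beta$ and $\beta_2$ depend on $p_c$ but not on $\alpha$.
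Since $H<0$ at $K=1$, and $K=-m$ in vacuum, we have $K<1$ for all $r>0$.

We continue the solution as long as $g>u>0$ and $\delta>0$,
setting $\rho=p=0$ once $h$ reaches zero.
Using $h$ as the independent variable shows that uniqueness
and continuous dependence hold across the surface.
From (\ref{eq:alg}) and (\ref{eq:sys}),
\[
\frac{r\dot k}{k}=
\frac{3p-k(\rho+3p)+w\left[3-2k-2(2-k)/\chi\right]}{w+p}.
\]
The coefficient of $w$ is less than $(1-2k)/3$,
and it is at most $-1$ if $\alpha\ge0$. Therefore
\begin{equation}\label{eq:kbound}
k\le\tfrac34,\qquad \tfrac32<m\le\tfrac{17}{7},
\end{equation}
and under (B) with $\alpha\ge0$ we even have $k\le k_c$.

Next we bound $b$.
By (\ref{eq:alg}), $1-b\le 2k/[\chi(1+k)]$.
This is at most $\frac67$ for $\alpha\le0$,
and at most $\frac{32}{33}$ for $\alpha>0$ and $k\le\frac47$.
For the remaining case consider $Q=rF(g-u)$,
which vanishes at the center and obeys
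$r\dot Q/Q=2-Q(2-k^2)/(Fk^2)$.
For $\alpha>0$ this gives $Q\le\frac{18}{23}$,
so $1-b=(1-k)Q/(Fk)\le\frac{81}{92}$ when $k\ge\frac47$.
In all cases $\frac1{33}\le b<1$.

The bound $w+p\le p_c$ controls $\tau$, and hence $g$ and $u$.
As $K\ge-m$, the variable $w$ cannot vanish at finite $\ell>0$.
Then (\ref{eq:con}) and (\ref{eq:kbound}) keep $g-u$ and $u$ positive.
The solution thus extends to $r=\infty$
unless $\alpha>0$ and $w$ reaches $w_*$.

Suppose that it does extend.
Let $\mathcal M=r^2Fu$ and $M_0=\int_0^\ell4\pi\rho r^2\dd\ell$.
Equations (\ref{eq:con}) and (\ref{eq:P}) give
\begin{equation}\label{eq:calM}
\dot{\mathcal M}=4\pi r^2\rho+\mathcal M\left[g-u-\chi(g-u/2)\right],
\end{equation}
and the bracket lies between $-g$ and $g$.
So $|\ln(\mathcal M/M_0)|\le\Phi-\Phi(0)$,
which inside the fluid is at most $h_c$.
There we have $-\dd h/\dd r=g/b\asymp M_0/r^2$,
and we can follow the argument of Ramming and Rein \cite{RR}.
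Let $R\le\infty$ be the radius of the fluid.
For $r\le R/2$, integration from $r$ to $2r$
and the monotonicity of $\rho$ give
$c\,h^nr^3\le M_0(r)\le Crh$. It follows that
\begin{equation}\label{eq:RR}
r^2\le Ch^{1-n},\qquad M_0(r)\le Ch^{(3-n)/2}.
\end{equation}
If $R$ were infinite, the second inequality would keep $h$ away from zero,
contradicting the first. So $R$ is finite.

Outside the fluid $r[\ln(F^2\tau)]^{\cdot}=2K<-3$,
so $g\le Cg(R)(R/r)^{3/2}$.
Hence $\Phi$ converges, $k\to0$,
and by (\ref{eq:calM}) $\mathcal M$ tends to a finite limit $M>0$.
We obtain $1-\ee^{-2\Lambda}\sim2M/r$ and $\dd\Phi/\dd r\sim M/r^2$,
so $M$ is the mass measured at infinity \cite{dAF}.
Also $k\sim M/(2r)$ and $w\sim M^2/(8\pi r^4)$, which gives
\begin{equation}\label{eq:M}
M^2=\frac2\pi\lim_{w\to0}\frac{k^4}{w}.
\end{equation}
We call such a solution, with $\delta>0$ throughout, a \emph{star}.

For $\alpha\ge0$ and bounded $h_c$ the constants above are uniform,
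because $Rg(R)\le4$. Thus $M$ depends continuously on the data at the surface.
The monotonicity of $\rho$ gives $M_0(R)\le CM_0(R/2)$, and so
\begin{equation}\label{eq:Mbound}
M\asymp M_0(R)\le Ch_c^{(3-n)/2}.
\end{equation}


\section{Masses and radii \label{sec:mass}}

Fix the equation of state and two real couplings $\alpha_1<\alpha_2$.
Given a star with coupling $\alpha_2$, labeled by the index 2,
we construct a heavier and larger star with coupling $\alpha_1$.

Let a prime denote $-\dd/\dd h$. The equations of structure are
\begin{equation}\label{eq:hsys}
w'=\rho+p-(w+p)\left(\frac2k-2+k\right),\qquad
k'=\chi\,\frac{(w+p)Y^2(1-K)}{2w}-(2-k)Y,
\end{equation}
where $K$ is a function of $(h,w,k)$ only.
The first right-hand side does not involve $\alpha$
and has a positive $k$ derivative.
In the second, $\alpha$ enters only through $\chi$,
whose coefficient is positive because $K<1$.

Let $w^s(h)$ be the solution with coupling $\alpha_1$ and central enthalpy $s$.
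While $w^s\le w_2$ this solution cannot break down,
since for $\alpha_1>0$ we have $w_2\le w_*(\alpha_2)<w_*(\alpha_1)$.
For small $s$ it is a star with $w^s<w_2$ on $[0,s]$,
because $w^s\le p(s)$ and $w_2(0)>0$.
We increase $s$, up to at most the central enthalpy $h_{c2}$ of star 2,
as long as this strict inequality holds. Let $\bar s$ be the limiting value.
By continuity, $w_1=w^{\bar s}$ describes a star
with $w_1\le w_2$ on $[0,\bar s]$.

We first show that $\bar s<h_{c2}$.
If the central pressures were equal, (\ref{eq:series}) would give
$K_1-K_2=cw^2+O(w^3)$ at equal $w$.
By (\ref{eq:hsys}), $\dd p/\dd w=-(\rho+p)/w'$ has a positive $k$ derivative
at fixed $w$ and $p$, and so has $K$.
Hence $p_1-p_2=cw^3+O(w^4)$ at equal $w$.
This means that $w_1>w_2$ at equal $h$ near the center, a contradiction.

It follows that $w_1=w_2$ at some $h_0\in[0,\bar s)$,
since otherwise $s$ could be increased further.
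If $h_0>0$, then $w_2-w_1$ has an interior minimum there,
so $w_1'=w_2'$ and $k_1=k_2$.
But $\chi_2<\chi_1$ then gives $k_2'<k_1'$ and $(w_2-w_1)''<0$,
which is impossible at a minimum.
The contact therefore takes place at the surface, $h_0=0$.
There $w_1'\ge w_2'$, so $k_1\ge k_2$.
Since $F/\chi$ decreases with $\alpha w$,
Eq.~(\ref{eq:alg}) yields $R_1>R_2$.

In the exterior $w$ decreases from the common surface value to zero,
and (\ref{eq:hsys}) reduces to
\[
\frac{\dd\ln k}{\dd\ln w}=\frac{2-k-\frac12\chi(3-2k)}{m}.
\]
The right-hand side is Lipschitz in $k$ and strictly decreasing in $\chi$.
Hence $D=\ln(k_1/k_2)$ is positive everywhere outside the surface,
and $-\dd D/\dd\ln w\ge-Lk_1D$.
As $k_1=O(w^{1/4})$ is integrable with respect to $\ln w$,
the limit of $D$ is strictly positive.
By (\ref{eq:M}), $M_1>M_2$. We have proved the following.

\textbf{Result 1.}
\emph{Assume (A) and let $\alpha_1<\alpha_2$.
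For every star with coupling $\alpha_2$ there is a star with coupling $\alpha_1$
that has lower central pressure, greater radius, and greater mass.}

The supremum $M_{\max}(\alpha)$ of the stellar mass
is therefore nonincreasing on the whole real axis.
We have $M_{\max}(\alpha_1)>M_{\max}(\alpha_2)$
whenever the latter is attained.
Under (B) the inequality is strict for every $\alpha_2>0$,
as shown in Sec.~\ref{sec:profiles}.


\section{End point of the stellar sequence \label{sec:end}}

From now on $\alpha>0$ and (B) holds.
The main step is to show that the peak of $w$ grows with the central pressure.
This rests on two inequalities for $H$.

Regard $H$ as a function of $(K,w,p)$
for $0\le K\le1$, $0<w\le w_*$, and $\rho(p)>w$.
Here $k\in(0,1)$ is the unique solution of
\[
\frac kj=\xi\equiv\frac{w+p}{\rho+p},\qquad j=2-2k+k^2+(1-k^2)K .
\]
We have $1\le j\le S$, and at fixed $K$ the derivative
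with respect to $\ln\xi$ is $\mathcal D=(j/S)\,k\,\partial_k$.
Through $k$, the function $H$ changes at the rate
$\mathcal DH=-(e_0H_0+e_1H_1+e_2H_2)$, where
\[
e_0=\frac{2jk^2(1-K)}{S^2},\qquad
e_1=\frac{4k(3k-1-k^2)}{SY},\qquad
0\le e_2=\mathcal D\ln B\le\frac jS\,\frac{1+k^2}{Y}.
\]
The lower bound on $e_2$ follows from the second form in (\ref{eq:B}).
The upper bound follows from the first, since $BY/k$ decreases with $k$.
Also $e_1\ge-\frac12$, because $1-3k+k^2\le(1-k)(1-2k)$
and $4k(1-2k)\le\frac12$.

Put $\nu=p/(w+p)$ and $\gamma=p(1+\rho_p)/(\rho+p)$.
Since $\chi$ decreases with $w$, for $w<w_*$ we get
\begin{equation}\label{eq:Hw}
w\,\partial_wH\le-H_1-\nu H_2+(1-\nu)\mathcal DH\le-\tfrac12H_1<0 .
\end{equation}
Since $\rho_p$ is nonincreasing,
\[
p\,\partial_pH\ge\gamma H_1+\nu H_2-(\nu-\gamma)(e_0H_0+e_1H_1+e_2H_2).
\]
If $\nu\le\gamma$, the right-hand side is at least $\gamma H_1/2$.

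Suppose that $\nu>\gamma$.
Causality gives $\gamma\ge2\xi\nu$,
so $\xi<\frac12$, and then $j\le3-2k$ gives $k<\frac34$.
Let $\eta=1-\frac43k$, so that $\eta\le1-k$ and $k\eta\le\frac3{16}$.
The inequality $j-2k\le\eta S$ is linear in $K$.
It is an equality at $K=1$ and reduces to $3k\le2+2k^2$ at $K=0$.
Hence $\nu-\gamma\le\nu\eta S/j$, and
\begin{align*}
(\nu-\gamma)(e_0+e_2)&\le\nu\left[\eta+2k^2\eta\,\frac{2-k^2}{1-k^2}\right]
   \le\nu\left[1-\tfrac43k+\tfrac{69}{56}k\right]\le\nu,\\
(\nu-\gamma)(e_0+e_1)&\le\frac{\nu k}{j}
   \left[2k\eta+\frac{4\max(3k-1-k^2,0)}{1+k}\right]
   \le\frac\gamma2\left[\tfrac38+\tfrac{11}{7}\right]=\tfrac{109}{112}\gamma .
\end{align*}
If $H\le0$, then $H_0\le H_1+H_2$. Both cases therefore give
\begin{equation}\label{eq:Hp}
p\,\partial_pH\ge\tfrac{3}{112}\gamma H_1>0\qquad\text{wherever } H\le0 .
\end{equation}
So if $H$ is negative, lowering $p$ at fixed $K$ and $w$ lowers $H$ further.
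Setting $K=1$, dividing by $w$, and letting $w\to0$
also gives $\dd\beta/\dd p_c<0$.

We define the \emph{core} of a solution as the region between the center
and the first point where $K=0$ or $w=w_*$.
It is bounded, since in a star $w\to0$ at infinity.
Wherever $K\ge0$ we have $\xi=k/j\le\frac34$, hence $\rho\ge\frac43w$,
so the core ends inside the fluid.
Near the center $H<0$.
As long as $H\le0$ in the core,
Eqs.~(\ref{eq:sys}), (\ref{eq:K}), (\ref{eq:Hw}), and (\ref{eq:Hp}) give
$\dot H\le[2\,\partial_KH/(\chi r)]H$.
By Gronwall's inequality, $H<0$ throughout the core, including its boundary.
In the core, and on any other interval where $w$ increases,
\begin{equation}\label{eq:wsys}
\frac{\dd K^2}{\dd w}=\frac{2H}{w},\qquad
\frac{\dd p}{\dd w}=-1-\frac mK .
\end{equation}
If a core ends with $K=0$ at $w=w_1$, then $K^2\asymp w_1-w$ near that point.
So $1/K$ is integrable with respect to $w$.

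We now compare a core, labeled 1, with any interval of increasing $w$
of a solution with the same $\alpha$, labeled 2.
Assume that $K_1>K_2$ and $p_1>p_2$ at some $w=w_a>0$.
While these inequalities hold, (\ref{eq:Hp}) shows that
$D=K_1^2-K_2^2$ satisfies
\[
\frac w2\frac{\dd D}{\dd w}\ge H(K_1,w,p_2)-H(K_2,w,p_2)\ge-L\frac{D}{K_1}.
\]
It follows that
\begin{equation}\label{eq:comp}
K_1^2-K_2^2\ge c\,D(w_a)>0 .
\end{equation}
Nor can $p_1-p_2$ be the first to vanish.
At $p_1=p_2$ its derivative would be positive,
since $\dd p/\dd w$ increases with $K$, as noted in Sec.~\ref{sec:mass}.
So (\ref{eq:comp}) holds on the whole common range of $w\ge w_a$.
If core 1 ends with $K=0$ at $w_1$,
interval 2 must end with $K=0$ at a strictly smaller value of $w$.

This has two consequences.
First, it applies to two cores with $p_{c1}>p_{c2}$,
for which the initial inequalities at small $w_a$
follow from (\ref{eq:series}) and $\dd\beta/\dd p_c<0$.

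Second, \emph{after a core has ended with $K=0$ at $w_1$,
the solution never returns to the level $w_1$.}
Just outside the core $K<0$.
At a first return we would have $K\ge0$ and a lower pressure.
If $K=0$ there, then $H<0$ by (\ref{eq:Hp}).
In either case the return would be preceded by an interval with $K>0$
that starts from $K=0$ at some $w_a<w_1$.
Its pressure is lower than anywhere in the core,
so by (\ref{eq:comp}) it cannot reach $w_1$.

Let $\mathcal A$ be the set of central pressures for which
the core ends with $K=0$ and $w<w_*$. These solutions are stars.
Let $\mathcal B$ be the set for which it ends with $K>0$ and $w=w_*$.
The set $\mathcal A$ is open because the zero of $K$ is simple,
and $\mathcal B$ is open by continuous dependence in (\ref{eq:wsys}).
As $\dd p/\dd w<-\frac52$ in the core,
$\mathcal A$ contains all $p_c\le\frac52w_*$.

To see that $\mathcal B$ is not empty,
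put $\omega=w/p$, $\omega_0=\Gamma_0/12$, and $\Psi=K-1+\omega/\omega_0$.
By (\ref{eq:kbound}), in the core
$S\ge(23+25K)/16$ and $B\le(465+735K)/196$.
This gives $\beta p_c\le9.6/\Gamma_0$, so $\Psi>0$ near the center.
At a zero of $\Psi$,
\[
\frac{\chi r\dot\Psi}{2\omega}
=\frac{12}{\Gamma_0}\left(\frac{\chi S}{2}+K\right)
-\frac{(m+K)^2}{\Gamma}-\frac{B}{1+\omega}+(1-K)(m+K).
\]
We insert $\chi\ge\frac34$, $\Gamma\ge\Gamma_0$, and the bounds on $S$ and $B$.
The resulting expression is smallest for $\Gamma_0=2$ and $m=\frac{17}7$,
where it exceeds $0.34+1.9K-1.5K^2>0$.
So $\Psi>0$ in the core, and $K=0$ requires $\omega>\omega_0$.
For $\omega\le\omega_0$,
\[
-\frac{\dd\omega}{\dd\ln p}=\omega+\frac{K}{m+K}
\ge\omega+\frac7{24}\left(1-\frac\omega{\omega_0}\right)\ge\omega_0 .
\]
Thus $\omega=\omega_0$ is reached while $p\ge p_c/\ee$,
and a core that ends with $K=0$ has $w_*>\omega_0p_c/\ee$.
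All $p_c\ge\ee w_*/\omega_0$ therefore belong to $\mathcal B$.

By connectedness, some $p_*$ lies in neither set.
Its core ends with $K=0$ and $w=w_*$.
By the comparison of cores, every $p_c<p_*$ lies in $\mathcal A$.
Every $p_c>p_*$ lies in $\mathcal B$,
since otherwise $p_*$ would lie in $\mathcal A$.
For $p_c\in\mathcal B$, $\dot\tau=16\pi\dot w/\delta$
diverges at the boundary of the core.
By (\ref{eq:field}) so does $G_t{}^t$,
and with it the invariant $G_{\mu\nu}G^{\mu\nu}$.

\textbf{Result 2.}
\emph{Assume (A) and (B), and let $\alpha>0$.
There is a threshold $p_*$, with
\begin{equation}\label{eq:window}
\frac{5}{192\pi}<\alpha p_*<\frac{\ee}{8\pi\Gamma_0},
\end{equation}
such that a star with central pressure $p_c$ exists if and only if $p_c<p_*$.
The star is unique, and the maximum of $|T|$ in it
is a strictly increasing function of $p_c$.
For every $p_c>p_*$ the solution ends in a curvature singularity
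inside the fluid, at $T=-1/(3\alpha)$.}

For $\Gamma=2$ the window (\ref{eq:window}) is about $0.008<\alpha p_*<0.054$.
In this case $\alpha p_c=a\sigma_0^2/(1-\sigma_0)^2$,
where $\sigma_0=p_c/\rho_c$.
The last converged models in Table~1 of Ref.~\cite{IS}, for $a=0.1,1,10$,
have $\alpha p_c\simeq0.0191$, $0.0178$, $0.0177$, all within the window.

The threshold also controls the particle number $N$ of the polytropes.
Take $\lambda=1$ and $a\ge1$.
Then the rest mass density and $\rho$ are both $\asymp h^n$,
so $N\asymp M_0(R)$.
At the radius $r_1$ where $h=h_c/2$ we have $h_c\le C\rho_cr_1^2$,
which gives $M_0(r_1)\ge c\,h_c^{(3-n)/2}$.
Together with (\ref{eq:Mbound}), $p_c\asymp h_c^{n+1}$,
and (\ref{eq:window}), this yields
\begin{equation}\label{eq:N}
N_{\max}\asymp M_{\max}\asymp a^{-(3\Gamma-4)/(2\Gamma)} .
\end{equation}
For $\Gamma=2$ the exponent is $-\frac12$.


\section{Energy density and pressure profiles \label{sec:profiles}}

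Following Ref.~\cite{IS}, we define the energy density
and the radial and transverse pressures of the $f(T)$ fluid by
$G_\mu{}^\nu=8\pi\,\mathrm{diag}
(\rho+\tilde\rho,-p-\tilde p,-p-\tilde q,-p-\tilde q)$.
Equation (\ref{eq:field}) gives
\begin{equation}\label{eq:fluid}
\tilde\rho=\frac{\alpha}{F}\left(\tau\rho+\frac{\tau^2}{32\pi}
   +\frac{u\dot\tau}{4\pi}\right),\qquad
\tilde p=\frac{\alpha}{F}\left(\tau p-\frac{\tau^2}{32\pi}\right),\qquad
\tilde q=\tilde p+\frac{\alpha(g-u)\dot\tau}{8\pi F}.
\end{equation}
In particular, $\tilde\rho>0$ in the core away from the center.

We first continue the solution with $p_c=p_*$
beyond the boundary $\ell_*$ of its core.
As $H<0$ there, we can use $K$ as the independent variable
on a small interval $|K|\le K_0$:
\begin{equation}\label{eq:Ksys}
\frac{\dd w}{\dd K}=\frac{wK}{H},\qquad
\frac{\dd p}{\dd K}=-\frac{w(m+K)}{H}.
\end{equation}
We extend $\chi$ by the constant $\frac34$ for $w>w_*$.
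The right-hand sides are then continuous,
so Peano's theorem gives a continuation to $K<0$.
It has $w<w_*$, because $w$ is largest at $K=0$.

Every nearby solution with $w\le w_*$ at $K=0$ satisfies $\delta\ge c|K|$.
Let $\Delta$ denote the difference between two such solutions at equal $K$.
Since $\chi$ is a smooth function of $\delta$,
we have $|\Delta\chi|\le L|\Delta w|/|K|$.
With $E=|\Delta w|/|K|+|\Delta p|$ it follows that
\begin{equation}\label{eq:lip}
|\dd\Delta w/\dd K|\le L|K|E,\qquad |\dd\Delta p/\dd K|\le LE .
\end{equation}
For two continuations of the same core, $E\to0$ as $K\to0$
and $\dd E/\dd|K|\le2LE$. Hence $E=0$, and the continuation is unique.

By Sec.~\ref{sec:end} this solution never returns to $w_*$.
By Sec.~\ref{sec:int} it has finite radius and mass
and is asymptotically flat.
We call it the \emph{last star}, although $\delta$ vanishes at $\ell_*$.
It satisfies (\ref{eq:con})--(\ref{eq:Q}) everywhere,
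with $Fu$ and $Fg$ continuously differentiable,
so there is no surface layer at $\ell_*$.

As $p_c\uparrow p_*$, the solutions of (\ref{eq:Ksys})
are uniformly Lipschitz on $|K|\le K_0$.
Every limit of them solves (\ref{eq:Ksys})
and agrees with the last star for $K>0$, hence also for $K<0$.
Outside this interval, ordinary continuous dependence applies.
So the stars converge to the last star, and so do their radii and masses.
The mass is thus continuous on $(0,p_*]$.
It tends to zero with $p_c$ by (\ref{eq:Mbound}), so it attains its maximum.
The proof of Result 1 applies also to the last star,
since $w$ and $k$ obey (\ref{eq:hsys}) there with continuous $\chi$.
Therefore $M_{\max}(\alpha_1)>M_{\max}(\alpha_2)$
whenever $\alpha_1<\alpha_2$ and $\alpha_2>0$.

For $p_c<p_*$ let $\ell_0$ be the boundary of the core.
Let $\varepsilon=\delta(\ell_0)$, so that $w_*-w(\ell_0)=w_*\varepsilon^2$.
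We compare this star with the last star.
For $0<K\le K_0$, (\ref{eq:lip}) gives $-\dd(KE)/\dd K\le2L\,KE$,
and at $K_0$ we have $E\le C(p_*-p_c)$.
Letting $K\to0$ yields $\varepsilon^2\le C(p_*-p_c)$.
For the opposite bound we use (\ref{eq:comp}), with the last star as core 1.
For small fixed $w_a$ we have $D(w_a)\ge c(p_*-p_c)$,
because $\dd\beta/\dd p_c<0$.
At $w=w(\ell_0)$ we have $K_2=0$ and $K_1^2\asymp w_*-w$. Hence
\begin{equation}\label{eq:eps}
\varepsilon\asymp\sqrt{p_*-p_c}.
\end{equation}

To find the shape of the transition, let $(p_c,\ell)\to(p_*,\ell_*)$.
By (\ref{eq:K}), $\dot K$ is continuous in this limit,
with the value $8H_*/(3r_*)$.
Here a star on a quantity other than $p$ and $w$
denotes its value at $\ell_*$ in the last star.
From $(\delta^2)^{\cdot}=-2wK/(\chi rw_*)$ we then get
\[
(\delta^2)^{\cdot}=2\mu^2(\ell-\ell_0)[1+o(1)],\qquad
\mu^2=-\frac{32H_*}{9r_*^2}>0 .
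\]
Integration gives $\delta^2=\varepsilon^2+\mu^2(\ell-\ell_0)^2[1+o(1)]$.
We insert $\alpha\dot\tau=-\dot\delta/3$
and $\alpha\tau\to\frac13$ into (\ref{eq:fluid})
and arrive at the following statement.

\textbf{Result 3.}
\emph{Assume (A) and (B), and let $\alpha>0$.
As $p_c\uparrow p_*$ the stars converge to the last star.
With $X=\mu(\ell-\ell_0)/\varepsilon$, and uniformly in $X$
as $(p_c,\ell)\to(p_*,\ell_*)$,
\begin{equation}\label{eq:layer}
\begin{aligned}
\tilde\rho&=\frac{\rho_*+w_*}{2}
   -\frac{u_*\mu}{8\pi}\frac{X}{\sqrt{1+X^2}}+o(1),\qquad
\tilde p=\frac{p(\ell_*)-w_*}{2}+o(1),\\
\tilde q&=\tilde p-\frac{(g_*-u_*)\mu}{16\pi}\frac{X}{\sqrt{1+X^2}}+o(1).
\end{aligned}
\end{equation}
The width of the layer is $\varepsilon/\mu\asymp\sqrt{p_*-p_c}$.
In the last star, $\tilde\rho$ drops discontinuously by $u_*\mu/(4\pi)$
and $\tilde q$ by $(g_*-u_*)\mu/(8\pi)$,
while $\rho$, $p$, and $\tilde p$ are continuous.}

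The statement about the last star is the same calculation with $\varepsilon=0$.
The result explains why in Ref.~\cite{IS} the transition
is abrupt in $\tilde\rho$ and $\tilde q$ but milder in $\tilde p$.

Finally, we show that \emph{for the polytropes (\ref{eq:poly})
with sufficiently large $a$,
the jump takes $\tilde\rho$ from a positive to a negative value.}
As $a\to\infty$, (\ref{eq:window}) gives $k\le k_c\to0$.
In the core, $S$ and $m+K$ then equal $2+K+O(k_c)$, and $B=O(k_c)$.
Consider $\Theta=(2+K)\omega-\frac23\Gamma(1-K)$.
At the center $\Theta/\omega\to\frac35+O(k_c)$.
At a zero of $\Theta$ in the core, $\chi\ge\frac34$ gives
$H/\omega\ge-\frac7{16}(2+K)^2/\Gamma+O(k_c)$, and hence
\[
\frac{\chi r\dot\Theta}{2\omega(2+K)}
\ge K+\tfrac23\Gamma(1-K)-\tfrac78+O(k_c)\ge\tfrac89-\tfrac78+O(k_c)>0 .
\]
So $\omega\ge\Gamma/3$ at $\ell_*$,
and $-H_*\ge\frac43-\frac34+O(k_c)=\frac7{12}+O(k_c)$.
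At that point $\xi\to0$, $j\to2$, and $u/g\to1$.
The relation $4\pi r(\rho+p)=jFg$ then gives
$(\rho_*+w_*)/2\sim u_*/(6\pi r_*)$.
The ratio of $u_*\mu/(8\pi)$ to this quantity
is asymptotic to $\sqrt{-2H_*}$,
whose lower limit is at least $\sqrt{7/6}>1$. This proves the claim.


\section{Concluding remarks \label{sec:conclusion}}

In suitable variables, the quadratic torsion term
changes the equations of stellar structure through the single factor $\chi$.
Its monotonicity orders the theories:
lowering $\alpha$ always makes heavier and larger stars available.
The sign of the effect seen in Refs.~\cite{IS,LCZ,dAF}
thus holds for the mass measured at infinity,
for every equation of state obeying (A) and at any strength of the coupling.

For positive $\alpha$ and matter obeying (B),
the question left open in Ref.~\cite{IS} has a definite answer.
The sequence of stars is a single interval of central pressures.
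The transition becomes arbitrarily steplike towards its end,
with the profile (\ref{eq:layer}), and no star exists beyond that end.
Since the bounds (\ref{eq:window}) depend only weakly on the equation of state,
they also agree with the observation of Ref.~\cite{LCZ}
that different matter models fail at nearly the same central pressure.

Some questions remain.
For the particle number we have proved only the decay (\ref{eq:N}),
which puts $N_{\max}$ below its GR value for large $a$.
We have not proved its monotonicity for all couplings.
Results 2 and 3 do not cover matter whose speed of sound decreases
over some range of densities.
At exactly $p_c=p_*$ we have not examined continuations
into the region $\delta<0$, which are not limits of stars.
Our analysis is static and makes no claim about dynamical stability.


\end{document}
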